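# Quantum computing model of an artificial neuron with optimal circuit size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum artificial neuron can store $N=2^n$ continuously valued inputs in the phases of $n$ qubits [Mach. Learn.: Sci. Technol. **1**, 045008], but its weights are applied by a circuit of size $O(N)$. Here we show that mid-circuit measurements and feed-forward remove this exponential cost for every weight vector. From a single copy of the input state, the firing probability can be reproduced within any error $\epsilon\ge 1/N$ using $O\big(n+1/(\epsilon\log(1/\epsilon))\big)$ elementary operations. Alternatively, $O(\epsilon^{-1/2})$ T gates suffice, independently of $N$. We prove that both counts are optimal up to constant factors, and we also determine the optimal counts for all smaller errors. Circuits without feed-forward, including variational ones, are shown to require $\Omega(N/n)$ operations even at constant error.

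## I. INTRODUCTION

Quantum models of artificial neurons are among the basic components of Quantum Machine Learning [1]. The model of Tacchino *et al.* [2] stores $N=2^n$ binary inputs in the signs of an $n$-qubit state, and fires with a probability given by the squared overlap with a weight state. Mangini *et al.* [3] extended it to continuous inputs and weights by replacing signs with phases. The output of such a neuron is a single bit, which can be passed to the next layer of a network [4].

The saving in qubits is not matched by a saving in gates, since the weights of Ref. [3] are applied through $O(N)$ multi-controlled phase shifts. That work closes by asking whether approximate circuits, variational or adaptive, can scale better. Variational circuits were later studied numerically [5], while constant depth has been reached with an encoding that uses one qubit per input [6]. For arbitrary weights, the best rigorous bounds known to us come from circuit synthesis. They give $O(N\log(1/\epsilon)/n)$ gates [7], or $O(\sqrt{N\log(1/\epsilon)}+\log(1/\epsilon))$ T gates [8, 9], at error $\epsilon$.

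In this context, quantum state certification shows that a state can be recognized without undoing its preparation. Several protocols measure most of the qubits and compare the others with the conditional target state [10–12]. Overlaps with phase states can be estimated from repeated runs of small circuits [13, 14], and states in a special class can be verified with one T gate per run [15]. These methods rely on statistics collected over many copies. In a single run they do not reproduce the neuron, and the tests may accept an orthogonal input with probability about $1/2$ or more. Quantum identification codes [16] do simulate a projection from one copy, but they optimize the communication required and do not determine the gate cost of the test.

Here we answer the question of Ref. [3]. We construct an adaptive neuron whose size is linear in $n$ at any fixed error, and we find the optimal size and T-count as functions of both $n$ and $\epsilon$. We further show that the variational route cannot give a comparable improvement. All results are analytical.

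## II. ADAPTIVE QUANTUM NEURON MODEL

### A. The algorithm

Following Ref. [3], an input $\boldsymbol\theta$ and a weight vector $\boldsymbol\phi$ define the states

$$
|\psi_i\rangle=\frac1{\sqrt N}\sum_{k}e^{i\theta_k}|k\rangle,\qquad
|\psi_w\rangle=\frac1{\sqrt N}\sum_{k}e^{i\phi_k}|k\rangle=U(\boldsymbol\phi)|+\rangle^{\otimes n},
\tag{1}
$$

where $k\in\mathbb F_2^n$ and $U(\boldsymbol\phi)$ is diagonal. The activation function is $f=|\langle\psi_w|\psi_i\rangle|^2$. As in Ref. [5], we regard the input as supplied in quantum form, and we count the cost of processing one copy of it. Logarithms are in base two.

An *adaptive circuit* acts on the input and on any number of ancillas initialized in $|0\rangle$. Each operation is a one- or two-qubit gate, or a measurement of one qubit in the computational basis. A classical controller chooses the operations and the final output bit, using the weights, random coins and all earlier outcomes. The *size* is the largest number of operations in any run. If only Clifford and T gates are allowed, the *T-count* is the largest number of T gates in any run.

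The circuit fires on a state $\rho$ with probability $p=\operatorname{Tr}(M\rho)$, for some operator $0\le M\le I$. We say that it implements the neuron with error $\epsilon$ if

$$
|p-f|\le\epsilon\qquad\text{for all }\boldsymbol\theta,\boldsymbol\phi\in[0,\pi/2]^N .
\tag{2}
$$

This is the range used for grayscale images in Ref. [3]. Our lower bounds assume only Eq. (2), whereas our circuits work for all phases and all input states. To describe them, we call a circuit a *$\delta$-test* for a unit vector $|u\rangle$ if

$$
|u\rangle\langle u|\le M\le|u\rangle\langle u|+\delta\,(I-|u\rangle\langle u|).
\tag{3}
$$

A $\delta$-test for $|\psi_w\rangle$ thus satisfies $f\le p\le f+\delta(1-f)$.

The simplest version of the algorithm depends on an integer $1\le q\le n$, with $K=2^q$.

1. Draw a uniformly random $q$-dimensional subspace $V\subseteq\mathbb F_2^n$.
2. Measure which coset $C$ of $V$ contains the label $k$. This leaves $q$ qubits unmeasured.
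3. Read the $K$ weights with $k\in C$, and fire if the remaining qubits are found in $|u_C\rangle=K^{-1/2}\sum_{k\in C}e^{i\phi_k}|k\rangle$.

The last step is a neuron of the original kind with $K$ inputs. The firing probability is exactly (see App. A)

$$
p=f+\delta_q(1-f),\qquad \delta_q=\frac{N-K}{K(N-1)}<\frac1K .
\tag{4}
$$

The circuit needs no ancilla and at most $n-q+2K-4$ CNOT gates. For the $32\times32$ images of Ref. [3], the choice $q=4$ gives at most 34 CNOT gates and $\delta_q=63/1023$. The standard exact circuit for $U(\boldsymbol\phi)$ uses 1022 CNOT gates [17].

Testing the conditional state is the strategy of Refs. [10–12], and the case $q=1$ is essentially the comparison of random pairs of amplitudes found in Refs. [13, 14]. The random subspace is important. If one simply kept $q$ random qubits, an orthogonal input $Z_j|\psi_w\rangle$ would fire with probability $1-q/n$.

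#### *Thresholds, color shifts and input noise*

Equation (4) is an increasing affine function of $f$. A threshold $f_0$ on $f$ therefore defines exactly the same classifier as the threshold $\delta_q+(1-\delta_q)f_0$ on $p$. Invariance under a common shift of the input phases is preserved. Moreover, $1-p=(1-\delta_q)(1-f)$, so input noise lowers a perfect activation by no more than in Ref. [3].

### B. Quantum circuit model of the optimal neuron

With $K\approx1/\epsilon$, standard synthesis of step 3 costs $O(1/\epsilon)$ gates or $O(\sqrt{\log(1/\epsilon)/\epsilon})$ T gates. Neither count is optimal, because every weight is loaded with about $\log(1/\epsilon)$ bits of precision. We now show that a constant number of bits per dimension is enough.

We add a flag qubit to a register of $m$ qubits, and set $D=2^m$. We work in the space $\mathcal H_m$ spanned by the $D$ states $|0\rangle|k\rangle$ and by one *accumulator* state $|*\rangle=|1\rangle|0\ldots0\rangle$. The state to be recognized has the form

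$$
|u\rangle=\alpha|*\rangle+|0\rangle|r\rangle ,
\tag{5}
$$

and we call $\|r\|^2$ its *residual*. The controller keeps track of $|u\rangle$ while applying two kinds of steps.

A **sweep** moves part of the residual into the accumulator. When the flag is 0, it applies $W=\mathrm H^{\otimes m}S_2\mathrm H^{\otimes m}S_1$ to the register. Here $S_1,S_2$ are diagonal with entries in $\{\pm1,\pm i\}$, and they can be chosen so that (see App. B)

$$
|\langle0\ldots0|W|r\rangle|^2\ge\|r\|^2/6 .
\tag{6}
$$

A rotation of the flag, conditioned on the register being $|0\ldots0\rangle$, then transfers this amplitude to $|*\rangle$. The residual is multiplied by at most $5/6$. Coarse approximations of this kind, and their iteration on a residual, come from state synthesis [7, 9, 18].

A **halving** removes one qubit. The controller draws a uniformly random non-identity Pauli string $P$ on the register. When the flag is 0, a Clifford circuit maps $P$ to $Z$ on the last qubit. When the flag is 1, that qubit receives a Hadamard gate. It is then measured and discarded, which leaves a state in $\mathcal H_{m-1}$.

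The accumulator survives both outcomes with equal amplitude, so the measurement loses information only in proportion to the residual. Precisely, suppose that $\|r\|^2\le1/2$. Then the residual at most doubles, and a halving followed by a $\delta$-test for the conditional state is a $(\delta+\gamma)$-test for $|u\rangle$, with (see App. B)

$$
\gamma\le 2\|r\|^2/D .
\tag{7}
$$

The full circuit repeats ten sweeps and one halving until the register is empty. It then rotates the flag so that the target becomes $|1\rangle$, and measures it. We claim that, if the initial residual is at most $\eta\le1$,

$$
\text{the circuit is an }(\eta/D)\text{-test for }|u\rangle .
\tag{8}
$$

For $m=0$ the test is exact. For $m\ge1$, ten sweeps reduce the residual to at most $\eta/6$, since $(5/6)^{10}<1/6$. The halving contributes $\gamma\le\eta/(3D)$ and leaves a residual of at most $\eta/3$ in dimension $D/2$. By induction the rest of the circuit contributes at most $2\eta/(3D)$, which proves Eq. (8).

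Taking $m=q$ and $\eta=1$, this circuit replaces step 3 and gives a $(2/K)$-test for $|\psi_w\rangle$. The tables $S_1,S_2$ shrink geometrically, so a run loads only $O(K)$ table bits in total.

## III. RESULTS: OPTIMAL COST OF THE NEURON

### A. Size and T-count

Let $G(n,\epsilon)$ and $t(n,\epsilon)$ be the smallest size and T-count of an adaptive circuit satisfying Eq. (2). Our main result is that, for all $n\ge1$ and $0<\epsilon\le2^{-14}$,

$$
G(n,\epsilon)=\Theta\!\left(n+\frac{b}{\log(1/\epsilon)}\right),\qquad
t(n,\epsilon)=\Theta\!\left(\sqrt b+\log\frac1\epsilon\right),\qquad
b=N\log\!\left(1+\frac1{N\epsilon}\right),
\tag{9}
$$

with absolute implied constants. The upper bounds hold for all $\epsilon\le1/2$ (see App. C). The constant $2^{-14}$ enters only the lower bounds (see App. D) and has not been optimized. The two optima are attained by different compilations.

For $\epsilon\ge1/N$ one has $b=\Theta(1/\epsilon)$, which gives the comparison in Table I. In this regime the controller is also efficient: it reads $O(1/\epsilon)$ weights and performs $\mathrm{poly}(n,1/\epsilon)$ arithmetic operations to run the size-optimal circuit. That circuit is an $\epsilon$-test, so it fires with certainty when $\boldsymbol\theta=\boldsymbol\phi$.

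| Method | Size | T-count |
|---|---|---|
| Original neuron, exact [3] | $O(N)$ multi-controlled gates | not given |
| Approximate synthesis [7, 9] | $O(N\log(1/\epsilon)/n)$ | $O(\sqrt{N\log(1/\epsilon)})$ |
| This work | $\Theta\big(n+\frac{1}{\epsilon\log(1/\epsilon)}\big)$ | $\Theta(\epsilon^{-1/2})$ |

TABLE I. Cost of processing one copy of the input, for arbitrary weights and $\epsilon\ge1/N$.

The gain is exponential in $n$ whenever $\epsilon\ge1/\mathrm{poly}(n)$. At $\epsilon=1/N$ it is still a factor $n$ in size and $\sqrt n$ in T-count. For $\epsilon\le N^{-2}$, Eq. (9) shows that $\Theta(N)$ operations are unavoidable.

### B. Circuits without feed-forward

Suppose instead that all operations are fixed before the input arrives. They may still depend on the weights and on random coins, and the output may be any function of the weights, coins and outcomes. This class contains the variational neurons of Ref. [5], however they are trained. For $\epsilon\le1/400$, Eq. (2) then requires (see App. E)

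$$
G=\Omega(N/n),
\tag{10}
$$

already for black and white weights, $\phi_k\in\{0,\pi/2\}$. Feed-forward thus lowers the worst-case size at constant error from $\Omega(2^n/n)$ to $\Theta(n)$.

### C. Arbitrary weight states

Equation (8) does not use the phase encoding, and random Pauli measurements can replace the random subspace (see App. F). For $\epsilon\ge2/N$, every pure state of $n$ qubits then has an $\epsilon$-test of size

$$
O\!\left(n\log n+\frac1{\epsilon\log(1/\epsilon)}\right).
\tag{11}
$$

The same projection can be simulated within error $\epsilon$ with $O(\epsilon^{-1/2})$ T gates, which is optimal by Eq. (9). This covers weights encoded in amplitudes, although the controller may then need time polynomial in $N$.

## IV. LEARNING

The circuits are computed directly from the weights, so no inner optimization is needed after a weight update. For the neuron of Eq. (4), the cost function $(1-f)^2$ used in Ref. [3] becomes $(1-p)^2=(1-\delta_q)^2(1-f)^2$. Its minima and gradient directions are unchanged.

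If $Y$ is the output bit, then $(Y-\delta_q)/(1-\delta_q)$ is an unbiased estimator of $f$, with variance

$$
(1-f)\left(f+\frac{\delta_q}{1-\delta_q}\right).
\tag{12}
$$

A small $q$ is therefore enough when many runs are averaged. A small $\epsilon$ matters when only one copy is available, or when each output is passed directly to another neuron [4]. The output ancilla of Ref. [3] has reduced state $\mathrm{diag}(1-f,f)$, and writing $Y$ on a qubit reproduces this state within trace distance $\epsilon$.

## V. CONCLUSIONS

We have determined, up to constant factors, the size and T-count needed to implement the continuously valued quantum neuron with a given error. Above error $1/N$, the number of inputs enters the size only through $n=\log N$, and it does not enter the T-count. Feed-forward is necessary for this saving in size.

The counts assume noiseless operations and unrestricted connectivity, and the optimal circuits use ancillas. They exclude the preparation of the input. We claim no speedup over a classical computer that can read the entries of $\boldsymbol\theta$, since it can estimate $f$ by sampling. It remains open whether a single round of feed-forward can attain Eq. (9), and whether the factor $\log n$ in Eq. (11) can be removed.

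## Appendix A: Random subspaces

Let $X^v|k\rangle=|k\oplus v\rangle$. For fixed $V$, the firing operator is

$$
\sum_C|u_C\rangle\langle u_C|=U(\boldsymbol\phi)\Big(\frac1K\sum_{v\in V}X^v\Big)U(\boldsymbol\phi)^\dagger .
\tag{A1}
$$

Each nonzero $v$ belongs to $V$ with probability $(K-1)/(N-1)$, and $\sum_{v\in\mathbb F_2^n}X^v=N(|+\rangle\langle+|)^{\otimes n}$. Averaging gives

$$
M=\frac1K\Big[I+\frac{K-1}{N-1}\big(N|\psi_w\rangle\langle\psi_w|-I\big)\Big]
=\delta_qI+(1-\delta_q)|\psi_w\rangle\langle\psi_w| ,
\tag{A2}
$$

which is Eq. (4).

By Gaussian elimination and a relabeling of the qubits, $V=\{(a,Ba):a\in\mathbb F_2^q\}$ for a binary matrix $B$. The coset is measured by applying $(a,c)\mapsto(a,c\oplus Ba)$ and reading the last $n-q$ qubits. Each of these must receive one parity of $a$.

We use the Gray code construction [17]. For $j=2,\ldots,q$, a cycle of $2^{j-1}$ CNOT gates adds to qubit $j$, in turn, every parity of the preceding qubits, and finally restores it. Thus $K-2$ gates display all nonzero parities of $a$. At most $n-q$ further gates add the required ones to the other qubits. A second pass, with a phase gate on each parity, implements any diagonal unitary on $q$ qubits up to a global phase. Hadamard gates and measurements complete step 3, for a total of at most $n-q+2K-4$ CNOT gates.

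For the optimal neuron, we split $a$ into two halves and display their parities separately. The coset measurement then takes $O(n+\sqrt K)$ operations and no T gates.

## Appendix B: Sweeps and halvings

*Composition of tests.* Since $M\le I$, Eq. (3) is equivalent to the two conditions $\langle u|M|u\rangle=1$ and $\langle x|M|x\rangle\le\delta$ for all unit $x\perp u$.

Consider a measurement with Kraus operators $A_s$, where $s$ includes any random choices and $\sum_sA_s^\dagger A_s=I$. Follow it by a $\delta$-test for the normalized vector $A_s|u\rangle$, and do not fire if this vector is zero. The input $u$ then fires with certainty. A unit vector $x\perp u$ fires with probability at most $\gamma+\delta$, where

$$
\gamma=\max_{x\perp u,\ \|x\|=1}\ \sum_{s:\,A_su\ne0}\frac{|\langle u|A_s^\dagger A_s|x\rangle|^2}{\|A_su\|^2}.
\tag{B1}
$$

The combination is therefore a $(\gamma+\delta)$-test. For the coset measurement, Eq. (A2) gives $\gamma=\delta_q$.

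*Sweeps.* Let $y=\mathrm H^{\otimes m}S_1r$, with independent uniform signs in $S_1$. For such signs and any complex $c_j$, one has $\mathbb E|\sum_js_jc_j|^4\le3(\sum_j|c_j|^2)^2$. Hence some choice of $S_1$ gives $\|y\|_4^4\le3\|r\|^4/D$. By Hölder's inequality,

$$
\|y\|_1\ge\|y\|_2^3/\|y\|_4^2\ge\sqrt{D/3}\,\|r\| .
\tag{B2}
$$

Choose $S_2$ so that every entry of $S_2y$ has argument in $[-\pi/4,\pi/4]$. Then $|\langle0\ldots0|W|r\rangle|\ge\|y\|_1/\sqrt{2D}\ge\|r\|/\sqrt6$, which is Eq. (6). Only four-wise independence was used, so $S_1$ can be found by searching a family of $\mathrm{poly}(D)$ sign patterns. Both parts of a sweep preserve $\mathcal H_m$.

*Halvings.* Fix $P$, and let $\tilde P$ act as $P$ when the flag is 0 and as zero on $|*\rangle$. The two outcomes have $A_\pm^\dagger A_\pm=(I\pm\tilde P)/2$. On the target, their probabilities are $(1\pm\langle r|P|r\rangle)/2$.

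Let $x\perp u$ be a unit vector, and let $x_0$ be its component with flag 0. Then $\langle u|A_\pm^\dagger A_\pm|x\rangle=\pm\langle r|P|x_0\rangle/2$, and the two outcomes contribute

$$
\frac{|\langle r|P|x_0\rangle|^2}{1-\langle r|P|r\rangle^2}
\tag{B3}
$$

to Eq. (B1), before averaging over $P$. Orthogonality of the $D^2$ Pauli strings gives $\sum_P|\langle r|P|x_0\rangle|^2=D\|r\|^2\|x_0\|^2$. For $D\ge2$ and $\|r\|^2\le1/2$, it follows that

$$
\gamma\le\frac{D}{D^2-1}\,\frac{\|r\|^2}{1-\|r\|^4}\le\frac{16}{9}\,\frac{\|r\|^2}{D},
\tag{B4}
$$

which implies Eq. (7).

Finally, after either outcome the unnormalized target has weight $(1-\|r\|^2)/2$ on the accumulator and at most $\|r\|^2$ elsewhere. The new residual is at most $2\|r\|^2/(1+\|r\|^2)\le2\|r\|^2$.

## Appendix C: Gate counts

We use three known results. The first two concern a lookup $|k\rangle|z\rangle\mapsto|k\rangle|z\oplus g(k)\rangle$ from $m$ bits to $L$ bits, implemented exactly with ancillas.

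* The lookup can be performed with $O(L2^m/m)$ gates, by making Lupanov's Boolean circuits reversible [19].
* It can also be performed with $O(\sqrt{L2^m})$ T gates (Ref. [8]; Lemma 2.1 of Ref. [9]).
* A one-qubit gate can be approximated within $\xi$, up to a phase, with $O(\log(1/\xi))$ T gates [20].

A sweep on $m$ qubits consists of $O(1)$ lookups with $L\le2$, $O(m)$ Clifford and T gates, and $O(1)$ arbitrary one-qubit gates. A halving consists of $O(m)$ controlled Clifford gates, each exactly expressible with $O(1)$ Clifford and T gates, and one measurement. Summing over register sizes, the circuit of Eq. (8) has size $O(D/m)$. Alternatively, it uses $O(\sqrt D)$ T gates and $O(m)$ arbitrary one-qubit gates.

We also need the following observation. If each run contains at most $R$ gates that are changed, each by at most $\xi/R$ in operator norm, then $p$ changes by at most $\xi$. Indeed, replacing the $j$-th such gate in all runs changes $p$ by at most $\xi/R$, and we can proceed one $j$ at a time. For the T-counts below, we apply the construction with error $\epsilon/2$ and take $\xi=\epsilon/2$.

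*Case $\epsilon\ge2/N$.* Let $K$ be the smallest power of two with $K\ge2/\epsilon$. The coset measurement followed by Eq. (8) is an $\epsilon$-test of size $O(n+K/q)$. The T-count is $O(\sqrt K+q\log(q/\epsilon))=O(\sqrt K)$. Here $b=\Theta(K)$.

*Case $N^{-2}\le\epsilon<2/N$.* We omit the coset measurement. Round the weights to multiples $\tilde\phi_k$ of $2\pi/2^L$, with $L=\lceil\log(\pi/\sqrt{N\epsilon})\rceil=O(b/N)$. Apply $\mathrm H^{\otimes n}U(\tilde{\boldsymbol\phi})^\dagger$ using two lookups and $L$ phase gates, and flip the flag if the register is $|0\ldots0\rangle$.

Each phase error is at most $\pi/2^L$, so the residual is at most $\sin^2(\pi/2^L)\le N\epsilon$. Equation (8) now gives an $\epsilon$-test. Its size is $O(LN/n)$, and the T-count is $O(\sqrt{LN}+n^2)=O(\sqrt{LN})$. Here $\log(1/\epsilon)=\Theta(n)$.

*Case $\epsilon<N^{-2}$.* Now $b=\Theta(N\log(1/\epsilon))$, and the exact Gray code circuit has size $O(N)$. For the T-count we use Theorem 1.2 of Ref. [9], which implements any diagonal unitary within error $\epsilon$ using $O(\sqrt{N\log(1/\epsilon)}+\log(1/\epsilon))$ T gates.

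The three cases give the upper bounds in Eq. (9).

## Appendix D: Lower bounds

We show that some single run of the circuit nearly determines $|\psi_w\rangle$, and then count the possible runs. The counting and the algebraic estimate for T gates adapt arguments for state preparation [8, 9, 21].

*Preliminaries.* For $y\in\{\pm1\}^N$, define the sign state $|y\rangle=N^{-1/2}\sum_ky_k|k\rangle$. The inputs $|\psi_\pm\rangle$ with phases $(1\pm y_k)\pi/4$ satisfy

$$
|y\rangle\langle y|=|\psi_+\rangle\langle\psi_+|+|\psi_-\rangle\langle\psi_-|-(|+\rangle\langle+|)^{\otimes n}.
\tag{D1}
$$

By linearity, Eq. (2) implies an error of at most $3\epsilon$ on sign states.

When bounding the size $G$, we replace each gate by one within distance $\epsilon/G$ from a fixed set of $(G/\epsilon)^{O(1)}$ gates. By App. C, this adds at most $\epsilon$ to the error. In either gate model, the error is now at most $\bar\epsilon=4\epsilon$ on $|\psi_w\rangle$ and on all sign states.

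A neuron on $n$ qubits also gives one on any $n'\le n$ qubits. We take phases that do not depend on the last $n-n'$ bits, and prepare those qubits in $|+\rangle$ when they are first used. This at most triples the size and preserves the T-count.

A *branch* $\tau$ is a list of operations together with their outcomes. Let $A_\tau$ be the corresponding product of gates and projectors, including the initialization of the ancillas, and put $E_\tau=A_\tau^\dagger A_\tau$. Then $M=\sum_\tau\pi_\tau E_\tau$ with $\pi_\tau\ge0$. Only the coefficients $\pi_\tau$ depend on the weights.

*The term $n$.* Take $\boldsymbol\phi=0$. A branch that never touches qubit $j$ is equally likely on $|+\rangle^{\otimes n}$ and on the orthogonal sign state $Z_j|+\rangle^{\otimes n}$. On the former input, qubit $j$ is therefore touched with probability at least $1-2\bar\epsilon$. Summing over $j$ gives $2G\ge(1-2\bar\epsilon)n$.

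*Number of branches.* Sign states average to $I/N$, so $\operatorname{Tr}M\le1+N\bar\epsilon$. Also, $\langle\psi_w|M|\psi_w\rangle\ge1-\bar\epsilon$. Hence, for every $\boldsymbol\phi$, some density matrix $\sigma=E_\tau/\operatorname{Tr}E_\tau$ satisfies

$$
\langle\psi_w|\sigma|\psi_w\rangle\ge\frac{1-\bar\epsilon}{1+N\bar\epsilon}\ge1-a,\qquad a=2N\bar\epsilon .
\tag{D2}
$$

Assume first that $N\bar\epsilon\le2^{-11}$. Suppose that one $\sigma$ satisfies Eq. (D2) for both $\boldsymbol\phi$ and $\boldsymbol\phi'$. The sum of the two projectors has norm $1+|\langle\psi_w|\psi_{w'}\rangle|$, so $|\langle\psi_w|\psi_{w'}\rangle|\ge1-2a$. Put $\Delta_k=\phi_k-\phi_k'$, with mean $\bar\Delta$. Since $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$,

$$
4a\ge1-|\langle\psi_w|\psi_{w'}\rangle|^2=\frac1{N^2}\sum_{j,k}\big[1-\cos(\Delta_j-\Delta_k)\big]\ge\frac4{\pi^2N}\sum_k(\Delta_k-\bar\Delta)^2 .
\tag{D3}
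$$

The weights served by $\sigma$ thus lie in a cylinder of radius $\pi\sqrt{aN}$ and length $\pi\sqrt N/2$, with axis parallel to $(1,\ldots,1)$. A $d$-dimensional ball of radius $R$ has volume at most $(2\pi eR^2/d)^{d/2}$. The fraction of $[0,\pi/2]^N$ in the cylinder is therefore at most

$$
\sqrt N\,(16\pi e\,a)^{(N-1)/2}\le(2^{10}N\bar\epsilon)^{(N-1)/2}.
\tag{D4}
$$

If $\mathcal N$ is the number of distinct matrices $\sigma$, it follows that

$$
\log\mathcal N=\Omega(b).
\tag{D5}
$$

If instead $N\bar\epsilon>2^{-11}$, we restrict to $n'\ge1$ qubits with $2^{-12}<2^{n'}\bar\epsilon\le2^{-11}$. Equation (D4) gives $\log\mathcal N=\Omega(1/\epsilon)$ for the restricted neuron. This again implies Eq. (D5), because $b\le1/(\epsilon\ln2)$. In both cases, the number $n'$ of input qubits retained is at most $\log(1/\epsilon)$.

*Size.* A branch has at most $3G$ operations on at most $n'+6G$ qubits, with gates from the fixed set. Hence $\log\mathcal N=O(G\log(G/\epsilon))$. If $G\le1/\epsilon$, Eq. (D5) gives $G=\Omega(b/\log(1/\epsilon))$. If $G>1/\epsilon$, the same bound follows from $b=O(1/\epsilon)$.

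*T-count.* Consider a branch with at most $t$ T gates. Up to a scalar, each of them can be replaced by a CNOT onto the state $|\mu\rangle=\mathrm T|+\rangle$, followed by a projection of that qubit on $|0\rangle$. Let $\hat A$ be the remaining stabilizer operation, acting on $n'+t$ input qubits.

Applied to halves of Bell pairs, $\hat A$ produces a multiple of a stabilizer state. The marginal on the other halves is proportional to $(\hat A^\dagger\hat A)^{\mathsf T}$, and marginals of stabilizer states are proportional to stabilizer projectors. Therefore

$$
E_\tau\propto E=\langle\mu|^{\otimes t}\,\Pi\,|\mu\rangle^{\otimes t},
\tag{D6}
$$

where $\Pi$ projects onto a stabilizer code on $n'+t$ qubits. It is specified by at most $n'+t$ signed Pauli strings, so Eq. (D5) gives $(n'+t)^2=\Omega(b)$.

It remains to prove $t=\Omega(\log(1/\epsilon))$. This implies $n'=O(t)$, and hence also $t=\Omega(\sqrt b)$.

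Restrict to one qubit, and choose weights with $|\langle-|\psi_w\rangle|^2=100\bar\epsilon$. By Eq. (D2), $\sigma$ has weight at most $4\bar\epsilon$ orthogonal to $|\psi_w\rangle$. The triangle inequality gives

$$
0<\big(10\sqrt{1-4\bar\epsilon}-2\big)\sqrt{\bar\epsilon}\le\|\sigma^{1/2}|-\rangle\|\le12\sqrt{\bar\epsilon}.
\tag{D7}
$$

Since $\operatorname{Tr}E\le2$, the number $z=\langle-|E|-\rangle$ satisfies $0<z\le288\bar\epsilon$.

Now $\Pi$ is the average of a stabilizer group whose order divides $2^{t+1}$. Each element has expectation $0$ or $\pm2^{-j/2}$, with $0\le j\le t$, in the state $|-\rangle|\mu\rangle^{\otimes t}$. Thus $2^{2t+1}z$ is a nonzero element of $\mathbb Z[\sqrt2]$, and its conjugate under $\sqrt2\mapsto-\sqrt2$ has modulus at most $2^{2t+1}$. Their product is a nonzero integer. Hence $2^{-4t-2}\le z\le288\bar\epsilon$, which gives the claim and completes the proof of Eq. (9).

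## Appendix E: Absence of feed-forward

It suffices to take $\epsilon=1/400$ and $N\ge64$. After rounding the gates as in App. D, there are $2^{O(G\log(G+n))}$ possible circuits, and the error on sign states is at most $\bar\epsilon=1/100$.

Put $d=N/2$ and label the basis by $(k,c)$, with $c\in\{0,1\}$. For $y\in\{\pm1\}^d$, choose the weights $\phi_{k,c}=[1+(-1)^cy_k]\pi/4$. On the input $|y'\rangle|-\rangle$ the activation is $(y\cdot y')^2/(2d^2)$. It equals $1/2$ for $y'=y$, and its average over $y'$ is $1/N$.

For a fixed circuit, let $p_y$ be the distribution of all outcomes on the input $|y\rangle|-\rangle$, and let $\bar p$ be its average over $y$. Define

$$
F(y)=\max_{\mathcal A}\,[\,p_y(\mathcal A)-6\bar p(\mathcal A)\,]=\sum_\tau\max\{p_y(\tau)-6\bar p(\tau),0\},
\tag{E1}
$$

where $\mathcal A$ ranges over sets of outcomes. Take $\mathcal A$ to be the firing set and average over the controller's coins. For each $y$, some circuit must then have $F(y)\ge1/2-7\bar\epsilon-6/N\ge1/3$.

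We show that one circuit achieves this for very few $y$. We can write $p_y(\tau)=y^{\mathsf T}Qy$, with $Q$ real, symmetric and positive semidefinite. Therefore

$$
\mathbb E_y\,p_y(\tau)^2=(\operatorname{Tr}Q)^2+2\sum_{j\ne k}Q_{jk}^2\le3\bar p(\tau)^2 .
\tag{E2}
$$

The inequality $p-6\bar p\le p^2/(24\bar p)$ now gives $\mathbb E_yF\le1/8$. Thus $F\le1/4$ for at least half of all $y$.

Changing $h$ signs moves the input by $2\sqrt{h/d}$ in norm, and so changes $F$ by at most this amount. Any $y$ with $F(y)\ge1/3$ is therefore at Hamming distance at least $d/576$ from a set containing half of the cube. By the bounded differences inequality [22], applied to this distance, such vectors form a fraction $e^{-\Omega(d)}$ of the cube. Covering all $y$ requires $G\log(G+n)=\Omega(N)$, which implies Eq. (10).

## Appendix F: Arbitrary weight states

Let the target $|u\rangle$ be any state of $m>q$ qubits. Select $\ell=\min(m,\ell_0)$ of them, where $\ell_0=\lceil\log(12n/\epsilon)\rceil$, and put $D=2^\ell$. Draw a uniformly random non-identity Pauli string $P$ on these qubits. With $O(\ell)$ Clifford gates, map it to $Z$ on one qubit, then measure and discard that qubit.

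For a unit vector $x\perp u$, the contribution of $P$ to Eq. (B1) is at most 1. If $\langle u|P|u\rangle^2\le1/2$, the calculation leading to Eq. (B3) bounds it by $2|\langle u|P|x\rangle|^2$. For any unit vector $x$,

$$
\sum_P|\langle u|P|x\rangle|^2\le D\,\big\|\operatorname{Tr}'|x\rangle\langle u|\big\|_2^2\le D ,
\tag{F1}
$$

where $\operatorname{Tr}'$ traces out the unselected qubits. Taking $x=u$ shows that at most $2D$ strings have $\langle u|P|u\rangle^2>1/2$. Hence $\gamma\le4D/(D^2-1)\le6/D$.

We repeat this step until $q$ qubits remain, and then apply Eq. (8). The total error is at most

$$
6n\,2^{-\ell_0}+6\sum_{m>q}2^{-m}+\frac1K\le\frac\epsilon2+\frac7K .
\tag{F2}
$$

Choose the smallest power of two $K\ge14/\epsilon$. If this exceeds $N$, apply Eq. (8) directly to all $n$ qubits. The size is $O(n\log(n/\epsilon)+K/q)$, which gives Eq. (11) on considering separately $1/\epsilon\le n^2$ and $1/\epsilon>n^2$. The Pauli measurements use no T gates, so the T-count is $O(\epsilon^{-1/2})$ as in App. C.

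## References

[1] J. Biamonte *et al.*, Nature **549**, 195 (2017).

[2] F. Tacchino, C. Macchiavello, D. Gerace, and D. Bajoni, npj Quantum Inf. **5**, 26 (2019).

[3] S. Mangini, F. Tacchino, D. Gerace, C. Macchiavello, and D. Bajoni, Mach. Learn.: Sci. Technol. **1**, 045008 (2020), arXiv:2007.14288.

[4] F. Tacchino *et al.*, Quantum Sci. Technol. **5**, 044010 (2020).

[5] F. Tacchino *et al.*, arXiv:2103.02498 (2021).

[6] J. H. A. de Carvalho and F. M. de Paula Neto, arXiv:2202.12496 (2022).

[7] G. Rosenthal, arXiv:2306.01723 (2023).

[8] G. H. Low, V. Kliuchnikov, and L. Schaeffer, arXiv:1812.00954 (2018).

[9] D. Gosset, R. Kothari, and K. Wu, arXiv:2411.04790 (2024).

[10] H.-Y. Huang, J. Preskill, and M. Soleimanifar, arXiv:2404.07281 (2024).

[11] M. Gupta, W. He, and R. O'Donnell, arXiv:2506.11355 (2025).

[12] A. Coladangelo, J. Li, J. Slote, and E. Wu, arXiv:2602.11616 (2026); A. Coladangelo, J. Li, and J. Slote, arXiv:2607.27184 (2026).

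[13] R. S. Bennink, arXiv:2012.08463 (2020).

[14] G. Park, J. Chang, Y. Kim, Y. S. Teo, and H. Jeong, arXiv:2602.09710 (2026).

[15] Z. Liu, T. Haug, Z. Cai, L. Aolita, and I. Roth, arXiv:2612.16497 (2026).

[16] A. Winter, arXiv:quant-ph/0401060 (2004); O. Fawzi, P. Hayden, and P. Sen, arXiv:1010.3007 (2010).

[17] S. S. Bullock and I. L. Markov, Quantum Inf. Comput. **4**, 27 (2004); J. Welch, D. Greenbaum, S. Mostame, and A. Aspuru-Guzik, New J. Phys. **16**, 033040 (2014).

[18] S. Irani, A. Natarajan, C. Nirkhe, S. Rao, and H. Yuen, arXiv:2111.02999 (2021).

[19] O. B. Lupanov, Izv. VUZ Radiofizika **1**, 120 (1958).

[20] P. Selinger, Quantum Inf. Comput. **15**, 159 (2015); N. J. Ross and P. Selinger, *ibid.* **16**, 901 (2016).

[21] M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Quantum Sci. Technol. **5**, 035009 (2020).

[22] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), pp. 148–188.
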